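\documentclass[a4paper]{amsart}

\usepackage{fullpage}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathscr{Z}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\p}{\partial}
\newcommand{\one}{\mathbf{1}_f}
\newcommand{\ideal}[1]{{\left\langle#1\right\rangle}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Gr}{Gr}
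\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Supp}{Supp}

\begin{document}

\title{Discriminants, adjoint divisors and the singularity spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mond and Schulze proved that the union of the discriminant of a weighted homogeneous function singularity with an adjoint divisor is a free divisor, under two conditions on the weights, and asked whether these conditions are needed.
We show that one is necessary and the other superfluous, and we solve the problem for all isolated hypersurface singularities.
In $n$ variables, every adjoint gives a free divisor if and only if $\mu-\tau\le1$ and $(n+1)/2$ is not among the $\tau$ smallest spectral numbers.
We also determine the versal deformations for which some adjoint gives a free divisor.
Finally, we construct such free divisors on all massive Frobenius manifolds whose grading operator does not have the eigenvalue $1/2$.
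\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Discriminants are the oldest examples of free divisors.
In his study of wave fronts, Arnol'd \cite{Arn76} computed the vector fields tangent to the discriminant of a simple singularity, and found that they form a free module.
K.~Saito \cite{Sai80} made this property into a definition: a reduced hypersurface $D$ in a complex manifold is \emph{free} if the sheaf $\Der(-\log D)$ of vector fields tangent to $D$ is locally free.
The discriminant of every isolated complete intersection singularity is free \cite{Loo84}.
Freeness is usually lost when a further hypersurface is added.
This paper is about a natural class of hypersurfaces for which it can survive.

Let $f\colon(\CC^n,0)\to(\CC,0)$ have an isolated critical point, with Milnor number $\mu$ and Tjurina number $\tau$.
Let $F(x,u)$ be a versal deformation of the hypersurface $f=0$ over $B=(\CC^\ell,0)$.
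Thus $\ell\ge\tau$, with equality if $F$ is miniversal.
The discriminant $D\subset B$ has a smooth normalization $\Sigma$.
A function $a\in\OO_B$ is an \emph{adjoint equation}, and $A=V(a)$ is an \emph{adjoint}, if the pull-back of $a$ to $\Sigma$ generates the conductor of $\OO_D\subset\OO_\Sigma$.

Suppose that $f$ is weighted homogeneous of degree $d$ and that $F$ is miniversal.
Let $d_1\ge\dots\ge d_\mu$ be the degrees of a homogeneous basis of the Jacobian algebra.
Mond and Schulze \cite[Thm.~1.2]{MS13} proved that $D+A$ is free for every adjoint $A$, provided that
\begin{equation}\label{MS}
d-d_1+2d_i\ne0\quad\text{and}\quad d-d_i\ne0,\qquad i=1,\dots,\mu.
\end{equation}
Directly after stating the theorem they raise the question whether it holds without \eqref{MS}.
Granger, Mond and Schulze \cite[\S6]{GMS12} proved an analogous theorem for the discriminants of finite Coxeter groups.
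We know of no further results on this question, and of none for singularities which are not weighted homogeneous.

The answer is given by the spectrum $\alpha_1\le\dots\le\alpha_\mu$ of $f$, which we normalize to be symmetric about $n/2$.
Throughout the paper we set
\[
c:=\frac{n+1}2,\qquad s:=\#\{i\mid\alpha_i=c\}.
\]

\begin{thm}\label{main}
Let $D$ be the discriminant of a miniversal deformation of an isolated hypersurface singularity.
\begin{enumerate}
\item\label{maina} Let $\mu=\tau$.
Then $D+A$ is free for every adjoint $A$ if $s=0$, for some but not all adjoints if $s=1$, and for no adjoint if $s\ge2$.
If $F$ is weighted homogeneous and the Euler vector field of $B$ is tangent to $A$, then $D+A$ is free exactly if $s=0$.
\item\label{mainb} Let $\mu=\tau+1$.
Then $D+A$ is free for every adjoint $A$ if $c\notin\{\alpha_1,\dots,\alpha_\tau\}$, and for no adjoint otherwise.
\item\label{mainc} Let $\mu\ge\tau+2$.
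Then $D+A$ is free for no adjoint $A$.
\end{enumerate}
\end{thm}

To compare this with \eqref{MS}, let $W$ be the sum of the weights of the variables.
The spectral numbers are the $(d_i+W)/d$, and $d_1=nd-2W$.
Hence
\[
d-d_1+2d_i=2d\Bigl(\frac{d_i+W}d-\frac{n-1}2\Bigr).
\]
By the symmetry of the spectrum, the first condition in \eqref{MS} says that $s=0$.
So this condition is necessary and sufficient, and the second one can be dropped.

\begin{exa}\label{examples}\
\begin{enumerate}
\item For the simple elliptic singularities in three variables, $c=2=\alpha_\mu$ and $s=1$.
Thus the conclusion of the Mond--Schulze theorem fails for $x^3+y^3+z^3$.
We return to this example in Remark~\ref{elliptic}.
\item For all other singularities of modality at most $1$, every adjoint gives a free divisor.
Indeed, in three variables the singularities $T_{p,q,r}$ have $\mu=\tau+1$ and $\alpha_\tau<\alpha_\mu=2$, while the simple and the exceptional unimodal ones have $\mu-\tau\le1$ and no integral spectral number.
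\item The function $x^5+y^5$ violates the second condition in \eqref{MS}, but $s=0$ and every adjoint gives a free divisor.
For $x^6+y^6$ we have $s=2$, and no adjoint does.
\item For $x^5+y^6+x^3y^3$ we have $\mu=20$ and $\tau=18$.
No adjoint in the miniversal base gives a free divisor, although the spectrum is that of $x^5+y^6$, for which every adjoint does.
\end{enumerate}
\end{exa}

All three parts of the theorem come from one vector space.
Write $\Omega^j$ for the germs of holomorphic $j$-forms on $(\CC^n,0)$, and set
\[
\Omega_f:=\Omega^n/df\wedge\Omega^{n-1},\qquad T_f:=\Omega_f/f\Omega_f,\qquad
K_f:=\{\beta\in\Omega^{n-1}\mid df\wedge\beta\in f\Omega^n\}.
\]
We define
\begin{equation}\label{Qf}
d_c\colon K_f\to T_f,\quad d_c\beta:=d\beta-c\,\frac{df\wedge\beta}f,\qquad Q_f:=\coker d_c,\qquad q(f):=\dim_\CC Q_f.
\end{equation}
The number $q(f)$ also settles the problem for deformations which are not miniversal.

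\begin{thm}\label{versal}
Let $D$ be the discriminant of a versal deformation with $\ell$ parameters.
\begin{enumerate}
\item\label{versala} $D+A$ is free for every adjoint $A$ if and only if $\mu-\tau\le1$ and $c\notin\{\alpha_1,\dots,\alpha_\tau\}$.
\item\label{versalb} $D+A$ is free for some adjoint $A$ if and only if $q(f)\le\ell-\tau+1$.
\item\label{versalc} We have $q(f)\le\mu-\tau+s$.
In particular, if $s\le1$, then in the $\mu$-dimensional base of a miniversal unfolding of the function $f$ there is an adjoint $A$ such that $D+A$ is free.
\end{enumerate}
\end{thm}

Mond and Schulze observed that $D+A$ is free as soon as the conductor ideal is generated by $a$ under the action of $\Der(-\log D)$.
They verify this by following distinguished monomials in the minors of a Saito matrix, and \cite{GMS12} proceeds in the same way.
In Section~\ref{derivatives} we instead compute $\delta(a)/a$ for every logarithmic vector field $\delta$, by differentiating the duality isomorphism between the conductor and the canonical module of $\Sigma$.
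This produces the operator $d_c$.
In Section~\ref{spectrum} we express $d_c$ by the Gauss--Manin connection and study $Q_f$ by means of the $V$-filtration.
In Section~\ref{criterion} we show that the sufficient condition of Mond and Schulze is also necessary, and deduce the two theorems.

Section~\ref{frobenius} is independent of the others.
It contains the following counterpart for Frobenius manifolds, which includes the theorem of \cite{GMS12} on Coxeter discriminants.

\begin{thm}\label{frob}
Let $(M,\circ,e,E,\eta)$ be a massive Frobenius manifold whose grading operator does not have the eigenvalue $1/2$.
Set $h:=\det(E\circ)$ and $a:=h\cdot\eta(e,E^{-1})$.
Then $a$ is holomorphic, and $ha$ is a reduced equation of a free divisor.
\end{thm}

\section{Review of discriminants and adjoints}\label{review}

We fix a small representative of $F$ and abbreviate $\p_i:=\p/\p x_i$.
Let $h$ be a reduced equation of $D$, let
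\[
\Sigma:=V(F,\p_1F,\dots,\p_nF)\subset\CC^n\times B,
\]
and let $\pi\colon\Sigma\to B$ be the projection.
The following consequences of versality are standard, see \cite[Ch.~4, 6]{Loo84}.
The $n+1$ equations of $\Sigma$ have independent differentials along $\Sigma$, and $\pi\colon\Sigma\to D$ is the normalization.
The divisor $D$ is free, and there is an exact sequence
\begin{equation}\label{KS}
0\to\Der(-\log D)\to\Der_B\to\pi_*\OO_\Sigma\to0,
\end{equation}
in which $\delta\in\Der_B$ is mapped to $\delta(F)|_\Sigma$.

Let $B'\subset D$ be the set of parameters whose fiber has a singular point not of type $A_r$, that is, of corank at least $2$.
Such singularities form a subset of codimension $n+4$ in the space of $2$-jets.
By versality the jet extension of $F$ is transverse to its stratification by corank, and so
\begin{equation}\label{codim}
\dim B'\le\ell-4.
\end{equation}

Let $b\in D$.
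By \eqref{KS}, a germ $\delta\in\Der_{B,b}$ is logarithmic exactly if near each $p\in\pi^{-1}(b)$ there are a vector field $\xi=\sum_i\xi_i(x,u)\p_i$ and a function $g$ such that
\begin{equation}\label{lift}
\hat\delta(F)=gF,\qquad\hat\delta:=\delta+\xi.
\end{equation}
Applying $\p_i$ gives
\begin{equation}\label{dlift}
\hat\delta(\p_iF)=(\p_ig)F+g\,\p_iF-\sum_{j=1}^n(\p_i\xi_j)\,\p_jF.
\end{equation}
So $\hat\delta$ is tangent to $\Sigma$, where it restricts to the unique lift of $\delta|_D$.

We denote by
\[
\cC:=\Ann_{\OO_B}(\pi_*\OO_\Sigma/\OO_D)
\]
the preimage in $\OO_B$ of the conductor.
Since logarithmic vector fields act on both $\OO_D$ and $\pi_*\OO_\Sigma$, they preserve $\cC$ by the Leibniz rule.
Consider the Poincar\'e residues
\[
\rho:=\Res\frac{du}h,\qquad\sigma:=\Res\frac{dx\wedge du}{F\cdot\p_1F\cdots\p_nF},
\]
where $dx$ and $du$ are the coordinate volume forms.
They generate the dualizing sheaves $\omega_D$ and $\omega_\Sigma$, and we regard both as meromorphic forms of top degree on $\Sigma$.
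Duality for the finite map $\pi$ gives
\[
\pi_*\omega_\Sigma=\mathscr{H}om_{\OO_D}(\pi_*\OO_\Sigma,\omega_D)=\cC\cdot\rho,
\]
see \cite{Pie79} and \cite[\S3]{MP89}.
Thus $a$ is an adjoint equation exactly if
\begin{equation}\label{adj}
a\rho=w\sigma\quad\text{for a unit }w\in\OO_\Sigma^*,
\end{equation}
and every unit $w$ arises from some adjoint equation.
Given $a$, we shrink $B$ so that \eqref{adj} holds on all of $\Sigma$.
Division by $a$ is then an isomorphism
\begin{equation}\label{divide}
\cC/\ideal{h}\cong\pi_*\OO_\Sigma.
\end{equation}

The next lemma follows from the determinantal description of $\cC$ due to Mond and Pellikaan \cite[\S3]{MP89}.
We include the short proof.

\begin{lem}\label{conductor}
We have $\pd_{\OO_B}\cC/\ideal{a}\le1$, and $h\in\mm_b\cC_b$ for every $b\in D$.
\end{lem}

\begin{proof}
By \eqref{KS} we have $\pd\pi_*\OO_\Sigma\le1$.
Hence $\pd\cC\le1$ by \eqref{divide}, and then $\pd\cC/\ideal{a}\le1$.

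Choose a minimal presentation matrix $\Lambda$ of $(\pi_*\OO_\Sigma)_b$ whose first row corresponds to the generator $1$.
It is a square matrix with entries in $\mm_b$.
Since $\pi\colon\Sigma\to D$ is birational, $\det\Lambda$ is a unit multiple of $h$.
Deleting the first row gives a presentation of $(\pi_*\OO_\Sigma/\OO_D)_b$, whose maximal minors lie in $\cC_b$ by Cramer's rule.
Now expand $\det\Lambda$ along the first row.
\end{proof}

\section{Logarithmic derivatives of adjoint equations}\label{derivatives}

To an adjoint equation $a$ we attach the coherent sheaf
\[
\cZ:=\cC\big/\bigl(\ideal{a}+\{\delta(a)\mid\delta\in\Der(-\log D)\}\bigr).
\]
In this section we compute its fibers.
We write $\dv\xi:=\sum_i\p_i\xi_i$.

\begin{lem}\label{formula}
With the notation of \eqref{lift} and \eqref{adj}, we have on $\Sigma$
\[
\frac{\delta(a)}a=\frac{\delta(h)}h+\frac{\hat\delta(w)}w+2\dv\xi-(n+1)g,
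\]
where $\delta(h)/h$ is formed in $\OO_B$ and then pulled back.
\end{lem}

\begin{proof}
Let $\nu$ be a volume form on a manifold, and let $\varphi_1,\dots,\varphi_r$ be functions with independent differentials along their common zero set.
Along this set, the residue $R$ of $\nu/(\varphi_1\cdots\varphi_r)$ is defined by $d\varphi_1\wedge\dots\wedge d\varphi_r\wedge R=\nu$.
If a vector field $v$ satisfies $v(\varphi_i)=\sum_j\gamma_{ij}\varphi_j$, then applying $\Lie_v$ to this equality gives
\[
\Lie_vR=\Bigl(\dv_\nu v-\sum_i\gamma_{ii}\Bigr)R.
\]
For $v=\hat\delta$ and the equations of $\Sigma$, the divergence is $\dv_{du}\delta+\dv\xi$.
The trace of $(\gamma_{ij})$ is $(n+1)g-\dv\xi$ by \eqref{lift} and \eqref{dlift}.
Over the smooth part of $D$ we therefore have
\[
\Lie_{\hat\delta}\rho=\Bigl(\dv_{du}\delta-\frac{\delta(h)}h\Bigr)\rho,\qquad
\Lie_{\hat\delta}\sigma=\bigl(\dv_{du}\delta+2\dv\xi-(n+1)g\bigr)\sigma.
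\]
The claim follows by applying $\Lie_{\hat\delta}$ to \eqref{adj}.
\end{proof}

Fix $b\in D$.
For $p\in\pi^{-1}(b)$, let $f_p$ be the germ of $F(-,b)$ at $p$.
The fiber $R_b:=(\pi_*\OO_\Sigma)_b\otimes\CC$ is the product of the Tjurina algebras of the $f_p$.
Let
\[
\psi\colon\Der(-\log D)_b\to R_b
\]
be the $\OO_{B,b}$-linear map which sends $\delta$ to the class of $\delta(a)/a$.

For each $p$, choose a function $w_p(x)$ representing the class of $w$ in the corresponding factor of $R_b$, and set
\begin{equation}\label{omega}
\omega_p:=w_p^{1/2}\,dx,\qquad\omega:=(\omega_p)_p.
\end{equation}
Multiplication by $\omega$ identifies $R_b$ with $\bigoplus_pT_{f_p}$.
By \eqref{KS}, the values at $b$ of the logarithmic vector fields form a space of dimension $k:=\ell-\dim R_b$.
Choose logarithmic vector fields $\delta_1,\dots,\delta_k$ whose values are a basis of it, and set $\theta_i:=\psi(\delta_i)\,\omega$.

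\begin{prp}\label{fiber}
For every $b\in D$,
\[
\cZ_b/\mm_b\cZ_b\cong\Bigl(\bigoplus_{p\in\pi^{-1}(b)}Q_{f_p}\Bigr)\Big/\ideal{\omega,\theta_1,\dots,\theta_k}_\CC.
\]
\end{prp}

\begin{proof}
Since $h\in\mm_b\cC_b$, the isomorphism \eqref{divide} identifies $\cZ_b/\mm_b\cZ_b$ with the quotient of $R_b$ by $\CC\cdot1$ and the image of $\psi$.
Every logarithmic vector field is the sum of a $\CC$-linear combination of $\delta_1,\dots,\delta_k$ and a logarithmic vector field vanishing at $b$.
So it suffices to show that, modulo $\CC\omega$, the elements $\psi(\delta)\omega$ with $\delta(b)=0$ make up $\bigoplus_pd_cK_{f_p}$.

Let $\delta(b)=0$, and let $\xi_p$ and $g_p$ be the restrictions to $u=b$ of the data \eqref{lift} at $p$.
Then $\xi_p(f_p)=g_pf_p$.
Hence $\beta_p:=\iota_{\xi_p}\omega_p$ lies in $K_{f_p}$, and
\[
d_c\beta_p=\Bigl(\dv\xi_p+\frac{\xi_p(w_p)}{2w_p}-c\,g_p\Bigr)\omega_p.
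\]
As $\delta$ preserves $\mm_b$, its lift $\hat\delta$ acts on $R_b$, and it does so by the $\xi_p$.
Lemma~\ref{formula} now reads
\begin{equation}\label{psi}
\psi(\delta)\,\omega=\frac{\delta(h)}h(b)\cdot\omega+2\,(d_c\beta_p)_p.
\end{equation}

It remains to see that every family $(\beta_p)_p\in\bigoplus_pK_{f_p}$ occurs.
Write $\beta_p=\iota_{\xi_p}\omega_p$, so that $\xi_p(f_p)=g_pf_p$ for some $g_p$, and extend $\xi_p$ and $g_p$ independently of $u$.
In coordinates $v_1,\dots,v_\ell$ on $B$ centered at $b$, we have
\[
\xi_p(F)-g_pF=\sum_jv_j\varphi_{j,p}
\]
for some functions $\varphi_{j,p}$.
By the surjectivity in \eqref{KS}, there are $\zeta_j\in\Der_{B,b}$, independent of $p$, vertical vector fields $\xi_{j,p}$ and functions $g_{j,p}$ such that $\varphi_{j,p}=\zeta_j(F)+\xi_{j,p}(F)-g_{j,p}F$.
Then
\[
\delta:=-\sum_jv_j\zeta_j,\qquad\xi:=\xi_p-\sum_jv_j\xi_{j,p},\qquad g:=g_p-\sum_jv_jg_{j,p}
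\]
satisfy \eqref{lift} at each $p$ and have the required restrictions to $u=b$.
\end{proof}

At $b=0$ there is a single point $p$, and $k=\ell-\tau$.
Here the data in Proposition~\ref{fiber} can be prescribed freely.

\begin{lem}\label{prescribe}
Let $\omega\in T_f$ be the class of a volume form, and let $\theta_1,\dots,\theta_k\in T_f$ be arbitrary.
Then these are the data at $b=0$ of some adjoint equation.
\end{lem}

\begin{proof}
We may replace $w$ in \eqref{adj} by $\gamma w$ for any unit $\gamma\in\OO_\Sigma^*$.
This multiplies $\omega$ by $\gamma^{1/2}$ and adds $\hat\delta(\gamma)/\gamma$ to $\psi(\delta)$.
A unit depending only on $x$ produces any desired $\omega$.

Next choose $v_1,\dots,v_k\in\mm_0$ such that $(\delta_i(v_j)(0))$ is the identity matrix, and take $\gamma=1+\sum_jv_j\varphi_j(x)$.
Modulo $\mm_0$ we have $\gamma\equiv1$ and $\hat\delta_i(\gamma)\equiv\varphi_i$.
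So $\omega$ is unchanged, while $\theta_i$ changes by the arbitrary element $\varphi_i\omega$.
\end{proof}

\section{The twisted differential and the spectrum}\label{spectrum}

In this section $\OO:=\CC\{x_1,\dots,x_n\}$, with maximal ideal $\mm$, and $J\subset\OO$ is the Jacobian ideal of $f$.
Note that the definition \eqref{Qf} of $Q_f$ does not depend on coordinates.

\subsection{Weighted homogeneous singularities}

By K.~Saito's theorem \cite{Sai71}, $\mu=\tau$ means that in suitable coordinates $\chi(f)=f$ for a vector field $\chi=\sum_i\lambda_ix_i\p_i$ with positive rational $\lambda_i$.
The operator $\Lie_\chi$ on $\Omega_f$ is then semisimple, its eigenvalues are the spectral numbers, and $dx$ is an eigenvector for $\alpha_1$ (see \cite[\S1.5]{JKSY22}).

\begin{prp}\label{qh}
If $\mu=\tau$, then $Q_f$ is the cokernel of $\Lie_\chi-c$ on $\Omega_f$.
In particular $q(f)=s$, and the class of $dx$ in $Q_f$ is zero.
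For singularities of type $A_r$ we have $Q_f=0$.
\end{prp}

\begin{proof}
Here $T_f=\Omega_f$, and $df\wedge\iota_\chi\nu=f\nu$ for all $\nu\in\Omega^n$.
Since the partial derivatives of $f$ form a regular sequence, it follows that
\[
K_f=\iota_\chi\Omega^n+df\wedge\Omega^{n-2}.
\]
The map $d_c$ kills the second summand and sends $\iota_\chi\nu$ to $(\Lie_\chi-c)\nu$.
This proves the first claim.
The class of $dx$ vanishes because $\alpha_1\le n/2<c$.
The spectral numbers of $A_r$ are $\frac{n-1}2+\frac j{r+1}$ for $j=1,\dots,r$, and these are less than $c$.
\end{proof}

For the rest of this section we may therefore assume that $n\ge2$.

\subsection{The Brieskorn lattice}

We recall the description of the spectrum from \cite{SS85}, with the conventions of \cite[\S1.2]{JKSY22}.
On the Brieskorn lattice $H:=\Omega^n/df\wedge d\Omega^{n-2}$ there are operators $t$ and $\p_t^{-1}$, given by $t[\nu]=[f\nu]$ and $\p_t^{-1}[d\beta]=[df\wedge\beta]$.
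Thus $\Omega_f=H/\p_t^{-1}H$.
The Gauss--Manin system $G:=H[\p_t]\supset H$ has a decreasing filtration $V$ which is stable under $\p_tt$.
Each $\Gr^\alpha G$ is finite dimensional, and $\p_tt-\alpha$ is nilpotent on it.
We give all subspaces and quotients of $H$ the induced filtrations.
Then
\begin{equation}\label{V}
\dim\Gr^\alpha\Omega_f=\#\{i\mid\alpha_i=\alpha\},\qquad f\cdot V^\alpha\Omega_f\subset V^{\alpha+1}\Omega_f.
\end{equation}

Let $U\subset\Omega_f$ be the kernel of multiplication by $f$, and let
\[
H_1:=\{y\in H\mid ty\in\p_t^{-1}H\}
\]
be its preimage in $H$.
Both have codimension $\mu-\tau$.
Set $N:=\p_tt-c$, so that $NH_1\subset H$.

\begin{lem}\label{Phi}
The operator $N$ induces a filtered map $\Phi\colon U\to T_f$ with cokernel $Q_f$.
\end{lem}

\begin{proof}
For $y\in H$, the element $N\p_t^{-1}y=ty+(1-c)\p_t^{-1}y$ vanishes in $T_f$.
So $\Phi$ is well defined.
It is filtered because an element of $U\cap V^\alpha\Omega_f$ lifts to $H_1\cap V^\alpha G$.

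A class $[\nu]$ lies in $H_1$ exactly if $f\nu=df\wedge\beta$ for some $\beta$, and the forms $\beta$ which occur in this way make up $K_f$.
For such a pair we have $\p_tt[\nu]=[d\beta]$.
Hence $N[\nu]=[d\beta-c\nu]$, whose image in $T_f$ is $d_c\beta$.
\end{proof}

\begin{prp}\label{bound}
We have $q(f)\le\mu-\tau+s$.
\end{prp}

\begin{proof}
Let $r_\alpha$ be the codimension of $\Gr^\alpha H_1$ in $\Gr^\alpha H$, so that $\sum_\alpha r_\alpha=\mu-\tau$.
For $\alpha\ne c$ the operator $N$ is bijective on $\Gr^\alpha G$.
Therefore $N(\Gr^\alpha H_1)$ also has codimension $r_\alpha$ in $\Gr^\alpha H$.
As $\Gr^\alpha H$ maps onto $\Gr^\alpha T_f$, we get $\dim\coker\Gr^\alpha\Phi\le r_\alpha$.
For $\alpha=c$ we have $\dim\Gr^cT_f\le s$ by \eqref{V}.
The claim follows from $\dim\coker\Phi\le\sum_\alpha\dim\coker\Gr^\alpha\Phi$.
\end{proof}

\subsection{The order of a coordinate function}

To relate $V$ to the $\OO$-module structure of $\Omega_f$, we use M.~Saito's microlocal $V$-filtration \cite[\S2]{Sai94}.
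It is defined on the free $\OO[\p_t,\p_t^{-1}]$-module $\cM$ with one generator $\one$.
A vector field $\p$ on $(\CC^n,0)$ commutes with $\p_t$ and acts by
\begin{equation}\label{action}
\p(y\one)=\p(y)\one-\p(f)\,y\,\p_t\one,\qquad y\in\OO.
\end{equation}
Set $\cF_j:=\bigoplus_{i\le j}\OO\,\p_t^i\one$.
We need the following known facts.
\begin{enumerate}
\item[(M1)] Each $V^\alpha\cM$ is stable under $\OO$ and under vector fields, and $\p_t^jV^\alpha\cM=V^{\alpha-j}\cM$ for all integers $j$ (\cite[\S2]{Sai94}).
\item[(M2)] $V^\alpha\Omega_f$ consists of the classes of the forms $y\,dx$ with $y\one\in V^\alpha\cM+\cF_{-1}$ (\cite[Prop.~1.4]{JKSY22}).
In particular it is an $\OO$-submodule of $\Omega_f$.
\item[(M3)] We have $\one\in V^{\alpha_1}\cM\setminus V^{>\alpha_1}\cM$; that is, $\alpha_1$ is the minimal exponent of $f$ (see \cite[\S\S1.3, 1.4]{JKSY22}).
\item[(M4)] For the induced filtration on $\Gr_V^\alpha\cM$ we have $\mm\cdot\cF_j\Gr_V^\alpha\cM\subset\cF_{j-1}\Gr_V^\alpha\cM$.
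\end{enumerate}
As for (M4), by \cite[(2.1.4), (2.2.3)]{Sai94} the filtered module $(\Gr_V^\alpha\cM,\cF)$ is, up to a shift, a direct summand of the one underlying the mixed Hodge module of vanishing cycles of $f$.
This Hodge module is supported at the origin, so \cite[Lem.~3.2.6]{Sai88} applies.

\begin{lem}\label{order}
We have $V^{\alpha_1+1}\Omega_f\subset\mm^2\Omega_f$.
\end{lem}

\begin{proof}
By (M1) and (M3) we have $\cF_{-1}\subset V^{\alpha_1+1}\cM$.
In particular $\cF_{-1}\Gr_V^{\alpha_1}\cM=0$, and (M4) gives
\begin{equation}\label{kill}
\mm^2\cdot\cF_1\Gr_V^{\alpha_1}\cM=0.
\end{equation}
Suppose that the lemma is false.
By (M2) there is then a function $y\notin\mm^2+J$ with $y\one\in V^{\alpha_1+1}\cM$, and $y\in\mm$ by (M3).
The linear parts of the elements of $J$ are the linear forms which vanish on the kernel of the Hessian of $f$ at $0$.
So this kernel contains a constant vector field $\p$ such that $\p(y)$ is a unit.
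Being in the kernel means that $\p(f)\in\mm^2$.

By (M1), the element $z:=y\,\p_t\one$ lies in $\cF_1\cap V^{\alpha_1}\cM$.
Hence $\p(f)z\in V^{>\alpha_1}\cM$ by \eqref{kill}.
Now \eqref{action} shows that
\[
\p(y)\one=\p(y\one)+\p(f)z\in V^{>\alpha_1}\cM,
\]
which contradicts (M3).
\end{proof}

\subsection{Singularities with $\mu>\tau$}

The spectral numbers $\alpha_1$ and $\alpha_\mu$ have multiplicity $1$ (see \cite[(1.1.4)]{JKSY22}).
The module $\Omega_f\cong\OO/J$ has a unique submodule of colength $1$.
Since $\OO/J$ is Gorenstein, it also has a unique submodule of length $1$, its socle.
So by (M2),
\begin{equation}\label{ends}
V^{>\alpha_1}\Omega_f=\mm\Omega_f,\qquad V^{\alpha_\mu}\Omega_f=\operatorname{soc}\Omega_f.
\end{equation}

\begin{prp}\label{nonqh}
Let $\mu>\tau$.
Then every volume form has non-zero class in $Q_f$.
Moreover $q(f)=1$ if and only if $\mu=\tau+1$ and $c\notin\{\alpha_1,\dots,\alpha_\tau\}$.
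\end{prp}

\begin{proof}
The submodule $U\subset\Omega_f$ is proper, so it lies in $\mm\Omega_f=V^{>\alpha_1}\Omega_f$.
As $\Phi$ is filtered, $\Phi(U)\subset\mm T_f$.
This proves the first claim, and shows that $q(f)=1$ is equivalent to
\begin{equation}\label{onto}
\Phi(U)=\mm T_f.
\end{equation}

Assume \eqref{onto} and set $L:=V^{\alpha_1+1}\Omega_f$.
By \eqref{V} we have $f\Omega_f\subset L$, so that $T_f/V^{\alpha_1+1}T_f=\Omega_f/L$.
Hence $\Phi$ induces a surjection
\[
U/(U\cap L)\to\mm\Omega_f/L.
\]
On the other hand, the inclusion of $U$ in $\mm\Omega_f$ induces an injection between the same two spaces.
Their dimensions are therefore equal, and $U+L=\mm\Omega_f$.
By Lemma~\ref{order} and Nakayama's lemma, $U=\mm\Omega_f$.
This means that $\mu=\tau+1$.

Now let $\mu=\tau+1$.
Then $U$ has colength $1$ and $f\Omega_f$ has length $1$.
By \eqref{ends}, $U=V^{>\alpha_1}\Omega_f$ and $f\Omega_f=V^{\alpha_\mu}\Omega_f$.
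So $\Phi$ induces a filtered endomorphism $\bar\Phi$ of
\[
P:=V^{>\alpha_1}\Omega_f/V^{\alpha_\mu}\Omega_f=\mm T_f,
\]
and \eqref{onto} holds exactly if $\bar\Phi$ is bijective.
For $\alpha_1<\alpha<\alpha_\mu$ we have $V^\alpha H\subset H_1$.
Hence $N$ acts on $\Gr^\alpha H$, with $\alpha-c$ as its only eigenvalue.
The surjection $\Gr^\alpha H\to\Gr^\alpha P$ intertwines $N$ with $\Gr^\alpha\bar\Phi$.
So the eigenvalues of $\bar\Phi$ are $\alpha_2-c,\dots,\alpha_{\mu-1}-c$.
Since $\mu-1=\tau$ and $\alpha_1\ne c$, the proof is complete.
\end{proof}

\section{The freeness criterion}\label{criterion}

We return to the situation of Section~\ref{derivatives}.
In the next proposition, the sufficiency of the condition $\cZ_0=0$ is due to Mond and Schulze \cite{MS13}.

\begin{prp}\label{crit}
For every adjoint equation $a$, the germ $ha$ is reduced.
The germ of $D+A$ at $0$ is free if and only if $\cZ_0=0$, that is, if and only if the classes of $\omega,\theta_1,\dots,\theta_{\ell-\tau}$ span $Q_f$.
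\end{prp}

\begin{proof}
By Propositions~\ref{fiber} and \ref{qh} and Nakayama's lemma, $\cZ$ vanishes at all points of $D\setminus B'$.
So $D\cap\Supp\cZ$ has codimension at least $4$ in $B$, by \eqref{codim}.
Since $D$ is a hypersurface through $0$, it follows that
\begin{equation}\label{three}
\text{the germ of }\Supp\cZ\text{ at }0\text{ has codimension at least }3.
\end{equation}
Outside $D$ we have $\cC=\OO_B$ and $\Der(-\log D)=\Der_B$, so that $\Supp\cZ$ is given there by $a=da=0$.
By \eqref{adj}, $a$ vanishes on no component of $D$.
Together with \eqref{three}, this shows that $ha$ is reduced.

Consequently the map $\delta\mapsto\delta(a)$ fits into an exact sequence
\[
0\to\Der(-\log(D+A))\to\Der(-\log D)\to\cC/\ideal{a}\to\cZ\to0.
\]
We take stalks at $0$.
The second module is free, and the third has projective dimension at most $1$ by Lemma~\ref{conductor}.
So if $\cZ_0=0$, then the first module is free.

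Conversely, suppose that the first module is free.
Then the image of the middle map has projective dimension at most $1$, and hence $\pd\cZ_0\le2$.
The support of a non-zero module of projective dimension at most $2$ has codimension at most $2$.
Thus $\cZ_0=0$ by \eqref{three}.
The last equivalence is Proposition~\ref{fiber}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Here $\ell=\tau$.
By Proposition~\ref{crit}, $D+A$ is free exactly if $Q_f$ is spanned by the class of $\omega$.
By Lemma~\ref{prescribe}, every volume form occurs as $\omega$.
Parts \eqref{mainb} and \eqref{mainc} now follow from Proposition~\ref{nonqh}.

In \eqref{maina} we have $q(f)=s$ by Proposition~\ref{qh}, which settles the cases $s=0$ and $s\ge2$.
Let $s=1$.
Some volume form has non-zero class in $Q_f$, because the volume forms span $\Omega^n$.
The form $dx$ in weighted homogeneous coordinates has class zero.
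So both possibilities occur.

Finally let $F$ be weighted homogeneous, so that $(\chi_B+\chi)(F)=F$ for the Euler vector field $\chi_B$ of $B$.
If $\chi_B$ is tangent to $A$, then $\psi(\chi_B)$ is a constant.
By \eqref{psi} we then have $(\Lie_\chi-c)\omega=\lambda\omega$ in $\Omega_f$ for some $\lambda\in\CC$.
Reducing modulo $\mm$ gives $\lambda=\alpha_1-c\ne0$.
So the class of $\omega$ in $Q_f$ is zero, and $D+A$ is free exactly if $s=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{versal}]
By Lemma~\ref{prescribe}, each volume form $\omega$ occurs together with $\theta_1=\dots=\theta_{\ell-\tau}=0$.
So by Proposition~\ref{crit}, all adjoints give free divisors exactly if $Q_f$ is spanned by the class of each volume form.
This condition does not depend on $\ell$, and \eqref{versala} follows from Theorem~\ref{main}.

The inequality in \eqref{versalb} is necessary by Proposition~\ref{crit}.
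Suppose that it holds; we may assume that $Q_f\ne0$.
Choose a volume form with non-zero class, and complete it to a spanning set of $Q_f$ by $\ell-\tau$ further elements.
Lemma~\ref{prescribe} provides the required adjoint.

Part \eqref{versalc} follows from Propositions~\ref{qh} and \ref{bound}, and from \eqref{versalb} with $\ell=\mu$.
\end{proof}

\begin{rmk}\label{elliptic}
Proposition~\ref{crit} decides freeness for each individual adjoint.
For $f=x^3+y^3+z^3$, the Jacobian algebra has the squarefree monomials as a basis, and $Q_f$ is spanned by $xyz\,dx\wedge dy\wedge dz$.
Let $w$ be the unit \eqref{adj} attached to an adjoint $A$ in the miniversal base $(\CC^8,0)$.
Then $D+A$ is free exactly if $xyz$ occurs with non-zero coefficient in the class of $w^{1/2}$ in the Jacobian algebra.
In particular, the uniqueness of the adjoint up to automorphisms of $(B,D)$, proved in \cite{MS13} under the hypotheses \eqref{MS}, fails here as well.
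\end{rmk}

\section{Frobenius manifolds}\label{frobenius}

We refer to \cite{Dub96} and \cite{Her02} for the notions used in this section.
Let $M$ be a connected Frobenius manifold of dimension $\ell$, with multiplication $\circ$, flat unit field $e$, flat metric $\eta$ and Levi-Civita connection $\nabla$.
Its Euler field $E$ satisfies $\Lie_E(\circ)=\circ$ and $\Lie_E\eta=(2-d)\eta$ for a constant $d$.
The \emph{grading operator}
\[
\cV:=\frac{2-d}2-\nabla E
\]
is flat and skew-symmetric for $\eta$.
We write $C_X:=X\circ$ and $\cU:=C_E$; these operators are symmetric for $\eta$.
The equality $\Lie_E(\circ)=\circ$ and the symmetry of $\nabla(\circ)$ give the standard identity
\begin{equation}\label{dU}
\nabla_X\cU=C_X+[C_X,\cV].
\end{equation}

We assume that $M$ is \emph{massive}, that is, generically semisimple.
Near a semisimple point the eigenvalues $u_1,\dots,u_\ell$ of $\cU$ are coordinates, and the $\p_{u_i}$ are the primitive idempotents.
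We set
\[
h:=\det\cU,\qquad D:=V(h),\qquad Y:=E^{-1}=\cU^{-1}e,\qquad a:=h\cdot\eta(e,Y).
\]
By Cramer's rule, $hY$ and $a$ are holomorphic.
Except for the statement about $a$, the next lemma is well known (see \cite[Ch.~4]{Her02}).

\begin{lem}\label{generic}
The function $h$ is reduced, $D$ is free with $\Der(-\log D)=E\circ\Der_M$, and $a$ vanishes on no component of $D$.
\end{lem}

\begin{proof}
Let $\Delta\ne0$ be the discriminant of the characteristic polynomial of $\cU$.
From $e(u_i)=1$ we get $e(\Delta)=0$ and $e^\ell(h)=\ell!$.
So the components of $V(\Delta)$ are unions of flow lines of $e$, while $D$ contains no flow line.
Hence $\cU$ has distinct eigenvalues at a general point of each component of $D$.
Near such a point $M$ is semisimple, exactly one $u_i$ vanishes, and
\[
h=\prod_iu_i,\qquad E\circ\p_{u_i}=u_i\p_{u_i},\qquad a=\sum_i\eta(\p_{u_i},\p_{u_i})\prod_{j\ne i}u_j,
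\]
with $\eta(\p_{u_i},\p_{u_i})\ne0$.
The claims follow from these formul\ae\ and Saito's criterion \cite[(1.8)]{Sai80}.
\end{proof}

The following identity takes the place of Lemma~\ref{formula}.

\begin{lem}\label{frobformula}
For every vector field $X$ and $\delta:=E\circ X$,
\[
\delta(a)=\frac{\delta(h)}h\,a+h\cdot\eta\bigl((2\cV-1)X,Y\bigr).
\]
\end{lem}

\begin{proof}
We differentiate $\cU Y=e$ along $\delta$.
Using \eqref{dU}, $C_\delta=\cU C_X$ and $C_\delta Y=X$, we find
\[
\nabla_\delta Y=-\cU^{-1}\bigl(C_\delta+C_\delta\cV-\cV C_\delta\bigr)Y=-X\circ Y-X\circ\cV Y+\cU^{-1}\cV X.
\]
Pairing with the flat vector field $e$ gives
\[
\delta\bigl(\eta(e,Y)\bigr)=-\eta(X,Y)-\eta(X,\cV Y)+\eta(Y,\cV X)=\eta\bigl((2\cV-1)X,Y\bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{frob}]
The statement is local.
Consider the ideal
\[
I:=\{h\cdot\eta(X,Y)\mid X\in\Der_M\},
\]
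which is generated by the components of $hY$.
In a frame whose first member is $e$, these components are, up to sign, the maximal minors of the matrix of $\cU$ with its first row deleted.
We have $a\in I$, and $h\in I$ because $he=\cU(hY)$.
By Lemma~\ref{generic}, $V(I)$ therefore has codimension at least $2$.
The Hilbert--Burch theorem gives $\pd I\le1$, and hence $\pd I/\ideal{a}\le1$.

By hypothesis $2\cV-1$ is invertible.
So by Lemmas~\ref{generic} and \ref{frobformula}, the map
\[
\Der(-\log D)\to I/\ideal{a},\qquad\delta\mapsto\delta(a),
\]
is surjective, and its kernel is locally free.
Outside $D$ we have $I=\OO_M$, and surjectivity there means that $da\ne0$ along $V(a)$.
Together with Lemma~\ref{generic}, this shows that $ha$ is reduced.
The kernel is then $\Der(-\log V(ha))$.
\end{proof}

\begin{exa}\
\begin{enumerate}
\item Let $M$ be the orbit space of an irreducible finite Coxeter group with exponents $m_i$ and Coxeter number $\kappa$.
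The eigenvalues $m_i/\kappa-1/2$ of $\cV$ are less than $1/2$.
The symmetric Saito matrix of $D$ is the matrix of the intersection form.
Up to a constant, $a$ is its principal minor obtained by omitting the invariant of highest degree.
So Theorem~\ref{frob} gives the free divisors of \cite[\S6]{GMS12}.
\item For the Frobenius structures on the base of a miniversal unfolding of an arbitrary isolated singularity $f$ (see \cite{Her02}), the eigenvalues of $\cV$ are the $\alpha_i-n/2$.
The hypothesis of Theorem~\ref{frob} is then $s=0$.
\item For the quantum cohomology of a projective space of even dimension, the eigenvalues of $\cV$ are integers.
So Theorem~\ref{frob} applies on the domain of convergence.
\end{enumerate}
\end{exa}

\end{document}
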